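\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,enumerate,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\it Proof}\,:]}{\hfill{$\Box$}\endtrivlist}

\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\Int}{\mathop{\rm Int}\nolimits}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\lc{\mathcal{L}}
\def\hc{\mathcal{H}}
\def\ve{{\varepsilon}}
\def\rth{{\mathbb{R}^3}}

\title{Bending the Helicoid by an Ambient Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meeks and Weber that every properly
embedded $C^{1,1}$-curve in an open subset of $\rth$ is the singular set of
$C^1$-convergence of a Colding-Minicozzi limit minimal lamination. The
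lamination can be any foliation of a regular neighborhood of the curve by flat
disks orthogonal to it.

Treating the phase of the spinning normal field as an independent variable
turns Bj\"orling's formula into a map of three-space which carries a straight
helicoid onto a bent one. This map is a weighted average of the data of the
curve, and so it converges in $C^1$ to tubular coordinates as the rate of
spinning grows. Embeddedness of the bent helicoids follows at once.
\end{abstract}

\section{Introduction.}

Colding and Minicozzi \cite{cm} described the limits of locally simply connected
sequences of embedded minimal surfaces. The model is a sequence of shrinking
helicoids, which converges to a foliation by parallel planes, smoothly except
along the common axis. Whenever the limit is a foliation $\lc$, it is called a
{\em Colding-Minicozzi limit minimal lamination}, and the set $S(\lc)$ where the
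convergence is not $C^1$ is called its {\em singular set}. Meeks
\cite{me25,me30} showed that $S(\lc)$ consists of $C^{1,1}$-curves which cross
the leaves at right angles. Meeks and Weber \cite{mw} then proved the following
converse, of which we give a new proof.

\begin{theorem}[Meeks, Weber] \label{thm1}
Let $\alpha$ be a $C^{1,1}$-curve which is properly embedded in an open set
$O\subset\rth$.
\begin{enumerate}
\item For some smooth function $\rho>0$, the flat disks of radius $\rho(x)$ with
center $\alpha(x)$ and normal $\alpha'(x)$ are pairwise disjoint and fill a
neighborhood of $\alpha$ in $O$. This $C^{1,1}$-family of disks is a
Colding-Minicozzi limit minimal lamination with singular set $\alpha$.
\item Let $N$ be any closed regular neighborhood of $\alpha$ fibered by flat
disks orthogonal to $\alpha$. The induced foliation of $\Int N$ is a
Colding-Minicozzi limit minimal lamination with singular set $\alpha$. In
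particular, this lamination lies in $N$ and contains every foliated neighborhood
$N'\subset \Int N$ of the same kind.
\end{enumerate}
\end{theorem}

Explicitly, if $\lc$ is one of these foliations and $U$ is the open set it
fills, we produce embedded minimal surfaces $M_n\subset U$ with the following
properties.
\begin{enumerate}[(A)]
\item {\em Local simple connectivity.} Each point of $U$ is the center of a ball
$B\subset U$ such that, for all large $n$ and all open balls $B'\subset B$, the
set $M_n\cap B'$ is closed in $B'$ and its components are disks.
\item {\em Convergence.} Near each point of $U-\alpha$, the surface $M_n$ is a
union of graphs over leaves of $\lc$ for large $n$. The graphing functions tend
to zero with all their derivatives, and every leaf is a limit of these graphs.
\item {\em Singular set.} Each $p\in\alpha$ is a limit of points $p_n\in M_n$ at
which the curvature blows up and the tangent planes become orthogonal to the
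leaf through $p$.
\end{enumerate}
As in \cite{mw}, the $M_n$ have boundaries, which leave every compact subset of
$U$.

Our surfaces are the {\em bent helicoids} of Meeks and Weber. These solve the
Bj\"orling problem for an analytic curve $c$ and a normal field spinning around
$c$ at a high rate $a$. The difficulty is to show that they are embedded in a
tube whose width does not depend on $a$. In \cite{mw} this is done first for the
circle, using explicit formulas, symmetry, a comparison with a ruled surface and
the embeddedness theorem of Ekholm, White and Wienholtz \cite{eww}. The surface
along a general curve is then compared, sheet by sheet, with the surfaces along
its osculating circles. Convergence is deduced from curvature estimates for
stable surfaces and a compactness argument for laminations.

We need none of these steps. We write down a map $\Phi_a$ of three-space which
takes a straight helicoid exactly onto the bent helicoid. Its three partial
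derivatives show that $\Phi_a$ tends in $C^1$ to the tubular coordinates around
$c$. Hence $\Phi_a$ is an embedding for large $a$, and (A), (B) and (C) are
inherited from the straight helicoids. No estimate for the distance between
sheets is required, and closed curves need no separate treatment.

Besides the surfaces themselves, we take from \cite{mw} the idea of reaching
$C^{1,1}$-curves by mollification and a diagonal argument. Two other
constructions are related to ours. Breiner and Kleene \cite{bk} place a helicoid
along a logarithmic spiral by means of tubular coordinates, make it minimal by a
fixed point argument, and use those coordinates to prove embeddedness. For a
straight axis, Hoffman and White \cite{hw} prove that a minimal disk is embedded
by showing that its rotated copies foliate a domain with the axis removed.
Changing the phase in Bj\"orling's formula can be seen as a substitute for
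these rotations.

Sections 2 and 3 contain the construction and the embeddedness proof. Section 4
collects elementary facts about tubes around $C^{1,1}$-curves, and Section 5
passes to the limit. From minimal surface theory we use only that conformal
harmonic immersions are minimal, that a compact minimal surface lies in the
convex hull of its boundary, and that minimal graphs with bounded gradient
satisfy interior estimates for all derivatives.

\section{Bj\"orling's formula as a map of three-space.}

Let $\alpha\colon I\to\rth$ be an arc length parametrization of the curve, so
that $\alpha'$ is locally Lipschitz. Here $I$ is an open interval or, after a
homothety, the circle $\R/2\pi\Z$. The set $\alpha'(I)$ has zero area in the
unit sphere, so we can fix a unit vector $b$ with $\pm b\notin\alpha'(I)$.

For any $C^1$-curve $c$ with $b\times c'$ nowhere zero, put
\[
n_1=|c'|\,\frac{b\times c'}{|b\times c'|},\qquad
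n_2=\frac{c'}{|c'|}\times n_1,\qquad \nu=\nu_c=n_1-in_2 .
\]
The vectors $c',n_1,n_2$ are mutually orthogonal and have equal length, and
$\nu$ is a real analytic function of $c'$. The {\em tubular coordinates} around
$c$ are given by
\[
T_c(x,w)=c(x)+\re\big(w\,\nu(x)\big),\qquad w\in\C .
\]
For fixed $x$, this is a similarity from $\C$ onto the normal plane of $c$ at
$c(x)$. For $a\in\N$, the straight helicoid in $I\times\C$ is the properly
embedded surface
\[
\hc_a=\{(x,re^{iax}) \mid x\in I,\ r\in\R\}.
\]

In this section and the next, $c$ is a real analytic curve with
$b\times c'\neq 0$, defined on $J$, where $J$ is a compact interval in $I$ or
the whole circle. For some $\ve>0$, both $c$ and $\nu$ extend holomorphically to
a neighborhood of $\{z=x+iy \mid x\in J,\ |y|\le\ve\}$. Let
$h(z)=e^{iaz}\nu(z)$, and define the bent helicoid by
\begin{equation}\label{eq:F}
F_a(x+iy)=\re\left(c(x+iy)+\frac12\int_{-y}^{y}h(x+is)\,ds\right).
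\end{equation}
This is Bj\"orling's formula \cite{dhkw} with a vertical path of integration. If
$c$ is closed, then $F_a$ is $2\pi$-periodic in $x$.

We recall why $F=F_a$ is minimal wherever it is an immersion. If $G$ is a local
primitive of $h$, the integral equals $-i(G(z)-G(\bar z))$, so $F$ is harmonic.
On the real axis,
\begin{equation}\label{eq:axis}
F=c,\qquad F_x=c',\qquad F_y=\re h=\cos(ax)\,n_1+\sin(ax)\,n_2 .
\end{equation}
The holomorphic function $|F_x|^2-|F_y|^2-2i\langle F_x,F_y\rangle$ therefore
vanishes on the real axis, and hence everywhere. Thus $F$ is conformal.

Since $h(x+is)=e^{iax}e^{-as}\nu(x+is)$, all of the rapid oscillation in
(\ref{eq:F}) comes from a factor $e^{iax}$ in front of the integral. We replace
this factor by an independent variable $e^{i\theta}$ and define
\begin{equation}\label{eq:Phi}
\Phi_a(x,re^{i\theta})=
\re\left(c(x+iy)+\frac{e^{i\theta}}2\int_{-y}^{y}e^{-as}\nu(x+is)\,ds\right),
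\end{equation}
where $y$ is determined by $r\in\R$ through
\[
r=\frac{\sinh(ay)}{a}=\frac12\int_{-y}^{y}e^{-as}\,ds .
\]
Fix $R>0$ and let $Z_R=J\times\{|w|\le R\}$. When $|r|\le R$, we have
\[
|y|\le d(a):=\frac{\sinh^{-1}(aR)}{a},
\]
and $d(a)\to0$ as $a\to\infty$. From now on $a$ is so large that $d(a)<\ve$.

\begin{proposition}\label{prop:Phi}
The map $\Phi_a$ is well defined and real analytic on $Z_R$. The restriction of
$\Phi_a$ to $\hc_a$ is a minimal immersion at the points where $d\Phi_a$ is
invertible.
\end{proposition}

\begin{proof}
For a holomorphic map $f$, write
\[
[f]=\frac1{2r}\int_{-y}^{y}e^{-as}f(x+is)\,ds .
\]
With $w=re^{i\theta}$, we have $\Phi_a=\re c(x+iy)+\re(w[\nu])$. The integral is
an odd analytic function of $r$, so $[\nu]$ is analytic in $(x,r)$ and even in
$r$. The same holds for $\re c(x+iy)$, since $c(\bar z)=\overline{c(z)}$. Both
are therefore analytic functions of $x$ and $r^2=|w|^2$, which proves the first
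claim. The second follows from the identity $\Phi_a(x,re^{iax})=F_a(x+iy)$.
\end{proof}

\section{The embeddedness of bent helicoids along analytic curves.}

The following estimate is the main point of the proof.

\begin{lemma}\label{lem:main}
There is a constant $C$, depending on $c$ and $R$ but not on $a$, such that
\[
\|\Phi_a-T_c\|_{C^1(Z_R)}\le C\,d(a).
\]
\end{lemma}

\begin{proof}
By continuity, it is enough to consider points with $r>0$. Put $z=x+iy$. Since
$dy/dr=1/\cosh(ay)$, formula (\ref{eq:Phi}) gives
\begin{align*}
\Phi_a&=\re\big(c(z)+w[\nu]\big),\\
\partial_x\Phi_a&=\re\big(c'(z)+w[\nu']\big),\\
\tfrac1r\,\partial_\theta\Phi_a&=\re\big(ie^{i\theta}[\nu]\big),\\
\partial_r\Phi_a&=\re\left(\frac{i\,c'(z)}{\cosh(ay)}
 +e^{i\theta}\,\frac{e^{-ay}\nu(z)+e^{ay}\nu(\bar z)}{e^{-ay}+e^{ay}}\right).
\end{align*}
The corresponding four quantities for $T_c$ are
\[
\re\big(c(x)+w\nu(x)\big),\quad \re\big(c'(x)+w\nu'(x)\big),\quad
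\re\big(ie^{i\theta}\nu(x)\big),\quad \re\big(e^{i\theta}\nu(x)\big).
\]
On the segment from $\bar z$ to $z$, each of $c,c',\nu,\nu'$ differs from its
value at $x$ by at most $C_0y$, with $C_0$ independent of $a$. The same bound
then holds for any weighted average of its values on this segment. By the
definition of $r$, both $[\nu]$ and $[\nu']$ are such averages, with positive
weights of total mass one. So is the last fraction in $\partial_r\Phi_a$.
Finally, $|\re(ic'(z))|\le C_0y$ because $c'(x)$ is real. Since $|w|\le R$ and
$y\le d(a)$, the lemma follows.
\end{proof}

We say that a $C^1$-map {\em embeds} a compact set $K\subset I\times\C$ if it is
injective on $K$ and its differential is invertible at each point of $K$. Such a
map is a diffeomorphism from $\Int K$ onto an open subset of $\rth$.

\begin{corollary}\label{cor:emb}
If $T_c$ embeds a compact set $K\subset \Int J\times\C$, then so does $\Phi_a$
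for all large $a$. In this case $\Phi_a(\hc_a\cap\Int K)$ is an embedded minimal
surface.
\end{corollary}

\begin{proof}
Choose $R$ with $K\subset\Int Z_R$. We repeat the usual proof that being an
embedding is a $C^1$-open condition. By Lemma~\ref{lem:main}, $d\Phi_a$ is
invertible on $K$ for large $a$. Suppose that $\Phi_a(q_a)=\Phi_a(q_a')$ with
$q_a\ne q_a'$ in $K$, for a sequence $a\to\infty$. Since $T_c$ is injective on
$K$, we may assume that $q_a$ and $q_a'$ have a common limit $q$, and that
$(q_a-q_a')/|q_a-q_a'|$ tends to a unit vector $u$. Averaging $d\Phi_a$ over the
segment from $q_a'$ to $q_a$ gives $dT_c|_q(u)=0$ in the limit, a contradiction.
The last statement follows from Proposition~\ref{prop:Phi}.
\end{proof}

\section{Approximation of tubes around $C^{1,1}$-curves.}

In this section we find analytic curves near $\alpha$ to which
Corollary~\ref{cor:emb} applies, with no loss in the width of the tube. The
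first two lemmas are of a kind familiar from Federer's theory of sets of
positive reach \cite{fe}. We include their proofs.

Let $P_x$ be the normal plane of $\alpha$ at $\alpha(x)$. A point $p$ lies in
$P_t$ exactly when $t$ is a zero of the locally Lipschitz function
\[
g_p(t)=\langle\alpha(t)-p,\alpha'(t)\rangle .
\]
Wherever $\alpha''(t)$ exists, and so almost everywhere,
\begin{equation}\label{eq:g}
g_p'(t)=1-\langle p-\alpha(t),\alpha''(t)\rangle .
\end{equation}

By a {\em tube} we mean an open set $\Omega\subset I\times\C$ on which
$T_\alpha$ is injective and whose slices $\Omega_x\subset\C$ are connected and
contain $0$. Its {\em leaves} are the pairwise disjoint plane domains
$D_x=T_\alpha(x,\Omega_x)\subset P_x$. They foliate the set
$U=T_\alpha(\Omega)$, which is open by invariance of domain.

\begin{lemma}\label{lem:tube}
There is a smooth function $\rho>0$ on $I$ such that $\{|w|<\rho(x)\}$ is a tube
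with $U\subset O$.
\end{lemma}

\begin{proof}
Call an open ball $B\subset O$ good if no point of $B$ lies in both $P_x$ and
$P_t$, where $\alpha(x),\alpha(t)$ are distinct points of $B$. By (\ref{eq:g}),
the functions $g_p$ with $p$ near $\alpha(x)$ are strictly increasing on a fixed
interval around $x$. Since $\alpha$ is embedded, the preimage of a small ball
centered at $\alpha(x)$ lies in this interval, and so the ball is good.

Let $\sigma(x)$ be the supremum of the radii $\le1$ of good balls centered at
$\alpha(x)$. A ball inside a good ball is good, so $\sigma$ is continuous.
Choose a smooth $\rho$ with $0<\rho<\sigma/2$. Suppose that the disks at $x$ and
$t$ have a common point $p$, with $\rho(t)\le\rho(x)$. Then $p$ and $\alpha(t)$
lie in the good ball of radius $2\rho(x)$ centered at $\alpha(x)$, and so $t=x$.
\end{proof}

Now fix any tube $\Omega$. The next lemma says that its leaves stop short of the
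focal points of $\alpha$.

\begin{lemma}\label{lem:focal}
If $\alpha(x_0)+v\in D_{x_0}$, then there is a $\lambda<1$ such that
$\langle v,\alpha''(x)\rangle\le\lambda$ for almost every $x$ near $x_0$.
\end{lemma}

\begin{proof}
Suppose first that $\alpha''(x)$ exists and that $p\in D_x$. Join $\alpha(x)$ to
$p$ by a path $\gamma\subset D_x$. Since $\Omega$ is open, the orthogonal
projection of $\gamma$ to $P_t$ lies in $D_t$ for $t$ near $x$. For such
$t\ne x$, the path $\gamma$ must miss $P_t$, because $D_t\cap D_x=\emptyset$.
Hence $g_p(t)$ has the same sign as $g_{\alpha(x)}(t)$, which is the sign of
$t-x$. As $g_p(x)=0$, we get $g_p'(x)\ge0$, that is,
\[
\langle p-\alpha(x),\alpha''(x)\rangle\le1 .
\]
Choose $\lambda\in(0,1)$ with $\alpha(x_0)+v/\lambda\in D_{x_0}$. For $x$ near
$x_0$, the orthogonal projection $p$ of $\alpha(x)+v/\lambda$ to $P_x$ lies in
$D_x$. Since $\alpha''\perp\alpha'$, the inequality for this $p$ reads
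$\langle v/\lambda,\alpha''(x)\rangle\le1$.
\end{proof}

Exhaust $I$ by compact intervals $J_k$, or let $J_k=I$ if $\alpha$ is closed.
Take mollifiers $\eta_k\ge0$ whose supports shrink to $0$ so fast that
$\alpha*\eta_k$ is defined on $J_k$. By the Weierstrass approximation theorem,
there are polynomial curves $c_k$ (trigonometric polynomials, if $\alpha$ is
closed) with
\begin{equation}\label{eq:ck}
\|c_k-\alpha*\eta_k\|_{C^2(J_k)}\le 1/k .
\end{equation}
On each compact subset of $I$, the $c_k$ converge to $\alpha$ in $C^1$, the
$c_k''$ are uniformly bounded, and $b\times c_k'\ne0$ for large $k$. Hence, on
each compact subset of $\Omega$, the maps $T_k=T_{c_k}$ are defined for large
$k$ and satisfy
\begin{equation}\label{eq:conv}
T_k\to T_\alpha,\qquad D_wT_k\to D_wT_\alpha,\qquad \partial_xT_k=O(1)
\end{equation}
uniformly, where $D_w$ is the differential in the variable $w$.

\begin{lemma}\label{lem:approx}
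If $K\subset\Omega$ is compact, then $T_k$ embeds $K$ for all large $k$.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence there are points $q_k=(x_k,w_k)\in K$ such that
either $dT_k$ is singular at $q_k$, or $T_k(q_k)=T_k(q_k')$ for another point
$q_k'=(x_k',w_k')\in K$. We may assume that $q_k\to(x_0,w_0)$. In the second
case $q_k'$ has the same limit, because $T_\alpha$ is injective on $K$. Put
\[
p_k=T_k(q_k),\qquad f_k(t)=\langle c_k(t)-p_k,c_k'(t)\rangle .
\]

In both cases $f_k'$ has a zero $t_k$ with $t_k\to x_0$. In the first case,
$D_wT_k$ maps onto the plane orthogonal to $c_k'$, so
$\langle\partial_xT_k,c_k'\rangle=0$ at $q_k$. Differentiating the identity
$\langle T_k-c_k,c_k'\rangle=0$ shows that this inner product equals
$f_k'(x_k)$. In the second case, $x_k$ and $x_k'$ are distinct zeros of $f_k$,
and Rolle's theorem applies. Thus
\[
|c_k'(t_k)|^2=\langle p_k-c_k(t_k),c_k''(t_k)\rangle .
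\]
The left side tends to $1$, the vectors $c_k''(t_k)$ are bounded, and
$p_k-c_k(t_k)$ tends to $v=T_\alpha(x_0,w_0)-\alpha(x_0)$. Therefore
$\langle v,c_k''(t_k)\rangle\to1$. But (\ref{eq:ck}) and Lemma~\ref{lem:focal}
give, for large $k$,
\[
\langle v,c_k''(t_k)\rangle\le
\big(\langle v,\alpha''\rangle*\eta_k\big)(t_k)+\frac{|v|}k
\le\lambda+\frac{|v|}k ,
\]
which is a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{thm1}.}

We prove a statement about arbitrary tubes, which contains both parts of
Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
Let $\Omega$ be a tube, and let $\lc$ be the foliation of $U=T_\alpha(\Omega)$
by its leaves. Then there are embedded minimal surfaces $M_n\subset U$ which
satisfy {\rm (A)}, {\rm (B)} and {\rm (C)}.
\end{theorem}

\begin{proof}
Exhaust $\Omega$ by compact sets $K_n\subset\Int K_{n+1}$. By (\ref{eq:conv})
and Lemma~\ref{lem:approx}, after passing to a subsequence of the curves, we may
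assume that $T_n$ embeds $K_n$ into $U$. Let $\Phi_n$ be the map (\ref{eq:Phi})
for the curve $c_n$ and an integer $a_n\ge n$. By Lemma~\ref{lem:main} and
Corollary~\ref{cor:emb}, we can take $a_n$ so large that $\Phi_n$ embeds $K_n$
into $U$ and $\|\Phi_n-T_n\|_{C^1(K_n)}\le1/n$. Then (\ref{eq:conv}) also holds
for the maps $\Phi_n$, and
\[
M_n=\Phi_n(\hc_{a_n}\cap\Int K_n)
\]
is an embedded minimal surface in $U$.

Fix $p=T_\alpha(x_0,w_0)\in U$ and a small solid cylinder
\[
Q=\{|x-x_0|<\delta,\ |w-w_0|<\delta\}
\]
with $\overline Q\subset\Omega$. If $w_0\ne0$, we take $\delta<|w_0|$ and fix a
branch of $\arg w$ on $\overline Q$. Let $B\subset U$ be an open ball centered
at $p$ whose closure misses $T_\alpha(\partial Q)$. For large $n$, we have
$\overline Q\subset\Int K_n$, and $B$ contains $\Phi_n(x_0,w_0)$ and misses
$\Phi_n(\partial Q)$. Since $B$ is connected, it lies in $\Phi_n(Q)$. Hence
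\[
M_n\cap B=\Phi_n(\hc_{a_n}\cap Q)\cap B ,
\]
and this set is closed in $B$.

\medskip
\noindent{\em Property} (A). The components of $\hc_{a_n}\cap Q$ are disks.
Indeed, if $w_0=0$, this set is a rectangle in the coordinates $(x,r)$. If
$w_0\neq0$, it consists of the graphs $x=(\arg w+j\pi)/a_n$, $j\in\Z$, each
taken over the convex set in which a sector meets the disk $|w-w_0|<\delta$. So,
for any ball $B'\subset B$, a Jordan curve in $M_n\cap B'$ bounds a compact disk
in $M_n$. By the convex hull property this disk lies in $B'$. Thus the
components of $M_n\cap B'$ are disks.

\medskip
\noindent{\em Property} (B). Let $w_0\ne0$. For large $n$, the map
\[
X_n(t,w)=\Phi_n\Big(t+\frac{\arg w}{a_n},\,w\Big)
\]
embeds $\overline Q$, and $X_n(t,w)$ lies in $M_n$ exactly when
$t\in\frac{\pi}{a_n}\Z$. By (\ref{eq:conv}) and the chain rule, the $X_n$ are
uniformly Lipschitz, and
\[
X_n\to T_\alpha,\qquad D_wX_n\to D_wT_\alpha
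\]
uniformly on $\overline Q$. As before, $B\subset X_n(Q)$ for large $n$. So in
$B$ the surface $M_n$ consists of the sheets $X_n(t,\cdot)$ with
$t\in\frac{\pi}{a_n}\Z$. Since $T_\alpha(t,\cdot)$ is an isometry onto $P_t$,
each sheet is a minimal graph over a domain in $D_t$, and the heights and
gradients of these graphs tend uniformly to zero. By the interior estimates, so
do all higher derivatives in $B$. The sets $\frac{\pi}{a_n}\Z$ become dense, so
every leaf occurs as a limit.

\medskip
\noindent{\em Property} (C). Let $w_0=0$. The points $p_n=c_n(x_0)\in M_n$ tend
to $p$. By (\ref{eq:axis}), the tangent plane at $p_n$ contains $c_n'(x_0)$,
which tends to the normal $\alpha'(x_0)$ of the leaf through $p$. The unit
normal of $M_n$ along $c_n$ is $\re(ie^{ia_nx}\nu_{c_n})/|c_n'|$. Its derivative
at $x_0$ has length $a_n+O(1)$, so the curvature at $p_n$ blows up.
\end{proof}

Part 1 of Theorem~\ref{thm1} is Theorem~\ref{thm2} for the tube of
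Lemma~\ref{lem:tube}. In part 2, $\Int N$ is the union of a continuous family of
pairwise disjoint open disks $D_x\subset P_x$ with $\alpha(x)\in D_x$. So
$\{(x,w)\mid T_\alpha(x,w)\in D_x\}$ is a tube, and Theorem~\ref{thm2} applies
with $U=\Int N$. If $N'\subset\Int N$, then the disk of $N'$ through $\alpha(x)$
is a connected subset of $P_x-\partial D_x$, and so it lies in the leaf $D_x$.
This proves Theorem~\ref{thm1}.

\medskip
The leaves of a tube need not be round or bounded. For the unit circle in the
$(x_1,x_2)$-plane and $b=(0,0,1)$, the set $\{\re w<1\}$ is a tube whose leaves
are the open half planes bounded by the $x_3$-axis. Theorem~\ref{thm2} therefore
also recovers the limit foliation in the circular example of
\cite[Theorem 2]{mw}.

\begin{thebibliography}{9}

\bibitem{bk}
C.~Breiner and S.~J. Kleene.
\newblock Logarithmically spiraling helicoids.
\newblock arXiv:1404.6996.

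\bibitem{cm}
T.~H. Colding and W.~P. Minicozzi~II.
\newblock The space of embedded minimal surfaces of fixed genus in a 3-manifold
IV; Locally simply connected.
\newblock {\em Annals of Math.}, 160:573--615, 2004.

\bibitem{dhkw}
U.~Dierkes, S.~Hildebrandt, A.~K\"uster, and O.~Wohlrab.
\newblock {\em Minimal Surfaces I}.
\newblock Springer-Verlag, 1992.

\bibitem{eww}
T.~Ekholm, B.~White, and D.~Wienholtz.
\newblock Embeddedness of minimal surfaces with total boundary curvature at most
$4\pi$.
\newblock {\em Annals of Math.}, 155:209--234, 2002.

\bibitem{fe}
H.~Federer.
\newblock Curvature measures.
\newblock {\em Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem{hw}
D.~Hoffman and B.~White.
\newblock Sequences of embedded minimal disks whose curvatures blow up on a
prescribed subset of a line.
\newblock arXiv:0905.0851.

\bibitem{me25}
W.~H. Meeks~III.
\newblock The regularity of the singular set in the Colding and Minicozzi
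lamination theorem.
\newblock {\em Duke Math. J.}, 123(2):329--334, 2004.

\bibitem{me30}
W.~H. Meeks~III.
\newblock The lamination metric for a Colding-Minicozzi minimal lamination.
\newblock {\em Illinois J. of Math.}, 49:645--658, 2005.

\bibitem{mw}
W.~H. Meeks~III and M.~Weber.
\newblock Bending the helicoid.
\newblock {\em Math. Ann.}, 339:783--798, 2007. arXiv:math/0511387.

\end{thebibliography}

\end{document}
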